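\documentclass[preprint,showkeys,amsmath,amssymb]{revtex4}
\newcommand{\ep}{\epsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Validity of a nonlocal nonlinear Schr\"{o}dinger equation for a two-layer fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlocal nonlinear Schr\"{o}dinger (NNLS) equation with shifted parity, charge conjugation and delayed time reversal was obtained formally by Liu from a two-layer quasi-geostrophic model. Here the equation is derived for a channel with rigid walls, with all coefficients in closed form, and is proved to describe exact solutions of the model. For wave packets of amplitude $\ep$, the relative error is $O(\ep)$ up to times $T/\ep^2$, with $T$ arbitrary. The envelope may be any Schwartz solution. The zonal wavenumber may be any positive number except the single value $k_c\approx0.681$ at which the cubic coefficient is infinite. In particular the range $k>k_c$ is covered, although uniform wave trains are unstable there to resonant triads. This rests on an inequality showing that both daughter waves of every decay triad have a smaller group velocity than the packet. The classical NLS approximation for barotropic Rossby waves in a channel is justified as a special case.
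\end{abstract}

\keywords{nonlocal nonlinear Schr\"{o}dinger equation, two-layer fluid, Rossby waves, resonant triads, error estimates}

\maketitle

\section{Introduction}
Since Ablowitz and Musslimani \cite{am13} found the integrable equation
\begin{equation}
iq_t(x,t)=q_{xx}(x,t)\pm q(x,t)^2q^*(-x,t)
\end{equation}
in 2013, many equations that couple a field to its own reflected copy have been constructed and solved \cite{am17}. Their physical origin has been sought in several ways. Lou and Huang \cite{lou} read the reflected field as a second event correlated with the first, which gives the ``Alice-Bob'' (AB) systems. Yang \cite{yang} obtained a nonlocal equation by reducing the Manakov system. Ablowitz and Musslimani \cite{am19} reached the integrable nonlocal equations from complex valued solutions of the Klein-Gordon, KdV and water wave equations. In geophysical fluid dynamics, multi-scale expansions were used by Tang and Liang \cite{tang} and by Liu \cite{liu}. The latter work imposes an AB constraint on a two-layer model and arrives at the nonlocal nonlinear Schr\"{o}dinger (NNLS) equation
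\begin{equation}\label{liu}
iA_\tau+e_1A_{\xi\xi}+ie_2A_\xi+ie_3B_\xi+e_4|A|^2A+e_5B^*A^2+e_6(|A|^2B+|B|^2A)+e_7(A+B)=0,
\end{equation}
where $B=A^*(\xi_0-\xi,\tau_0-\tau)$ and $e_1,\dots,e_6$ are integrals of partly undetermined meridional profiles. These expansions are formal. They do not show that any solution of the fluid model follows the amplitude equation.

Such a proof is needed, because a correctly derived NLS equation can make wrong predictions when the carrier wave belongs to an unstable resonant triad \cite{sch05,ssz}. Error estimates are known for nonresonant systems \cite{kal}, for stable resonances \cite{sch05} and for water waves \cite{tw,dsw,dull}. D\"{u}ll's theorem \cite{dull} assumes that the resonances are stable, and the treatment of unstable ones in Ref.~\cite{ds} requires analytic data. For Rossby waves unstable triads are the rule. By a weakly nonlinear analysis of one layer in a channel, Plumb \cite{plumb} found that a wave train decays through triads once its zonal wavenumber exceeds $0.681$ times its meridional one, and has a side-band instability below this threshold. We know of no published error estimate for the NLS approximation of Rossby waves, even for one layer and below the threshold.

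In this paper the NNLS equation is justified on both sides of Plumb's threshold, for localized envelopes of any size. The main new ingredient is Lemma 1, by which every decay triad of the gravest channel mode is convective: both daughter waves leave the packet on the same side. That a localized pump wave amplifies such daughters only by a bounded factor is familiar from plasma physics \cite{krb}, and the role of group velocities has been discussed heuristically in the NLS context by Schneider and co-workers. To obtain an estimate we combine Arnold's quadratic invariant \cite{arnold}, a normal form \cite{shatah,kal} on a bounded set of modes, and a monotone weight of the kind used by Kato \cite{kato} and Alinhac \cite{alinhac}. As in Ref.~\cite{dsw}, the long waves in the error are scaled differently from the rest.

The sections are arranged in the following way. In Sect.~II the NNLS equation is derived and the validity theorem is stated. In Sect.~III approximate solutions with a small residual are constructed. In Sect.~IV the resonant triads are analyzed, and in Sect.~V the error is estimated. Sect.~VI contains a summary and the questions left open.

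\section{derivation of the nonlocal nonlinear Schr\"{o}dinger equation in a channel}
Let $\psi=(\psi_1,\psi_2)$ be the real stream functions of the two layers and let $\sigma\psi=(\psi_2,\psi_1)$. The model \cite{ped,liu} reads
\begin{equation}\label{model}
\cR(\psi)\equiv q_t+J\{\psi,q\}+\beta\psi_x=0,\qquad q=\Delta\psi+F(\sigma-1)\psi,
\end{equation}
with $J\{a,b\}=a_xb_y-b_xa_y$. Products, Jacobians and moduli of pairs are always taken layer by layer. We work in the channel $x\in\mathbb R$, $0<y<\pi$, with $\psi=0$ on the walls and $\beta=1$. Other widths and other $\beta>0$ follow by scaling, and the uniform current of Ref.~\cite{liu} by a Galilean transformation. As in that paper, $F=F_0\ep^2$ with $F_0\ge0$ and $0<\ep\ll1$.

The AB constraint is $\psi_2(x,y,t)=\psi_1(x_0-x,y,t_0-t)$. After moving the origin to $(x_0/2,t_0/2)$ it becomes
\begin{equation}\label{AB}
\Pi\psi=\psi,\qquad (\Pi\psi)(x,y,t)\equiv\sigma\psi(-x,y,-t).
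\end{equation}
It is consistent with Eq.~\eqref{model}, because $\cR(\Pi\psi)=-\Pi\cR(\psi)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$ in the channel, and $H^s$ for the Sobolev space of odd $2\pi$-periodic extensions in $y$. For $q(0)\in H^3$, Eq.~\eqref{model} has a unique global solution $q\in C(\mathbb R;H^3)\cap C^1(\mathbb R;H^2)$. The proof is the standard one for the two-dimensional Euler equation \cite{mb}: $q+y$ is constant along the particle paths of each layer, so $\|q(t)\|_\infty\le\|q(0)\|_\infty+\pi$, and the logarithmic bound for $\nabla^2\psi$ closes the $H^3$ estimate.

Fix $k>0$ and put
\begin{equation}
K^2=k^2+1,\quad \omega=-\frac{k}{K^2},\quad c=\frac{k^2-1}{K^4},\quad
\theta=kx-\omega t,\quad \xi=\ep(x-ct),\quad \tau=\ep^2t.
\end{equation}
A term $a(\xi,\tau)e^{ij\theta}\sin ny$ is called a harmonic $(j,n)$, and it is called zonal if $j=0$. Finite sums of harmonics are closed under $J$. The linear part of $\cR$ acts on the coefficient $a$ as $\Lambda_{jn}+O(\ep)$, where
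\begin{equation}
\Lambda_{jn}=ijk\Big(1-\frac{j^2k^2+n^2}{K^2}\Big).
\end{equation}
This number vanishes only for $j=0$ and for $(j,n)=(\pm1,1)$. On a zonal harmonic the linear part is exactly
\begin{equation}\label{linz}
\ep(\gamma_n\partial_\xi-\ep n^2\partial_\tau)+\ep^3(\ep\partial_\tau-c\partial_\xi)\big(\partial_\xi^2+F_0(\sigma-1)\big),\qquad \gamma_n=1+n^2c.
\end{equation}
Here $\gamma_1>0$, while $\gamma_2=(k^4+6k^2-3)/K^4$ vanishes only at
\begin{equation}
k_c=(2\sqrt3-3)^{1/2}\approx0.681 .
\end{equation}
From now on $k\ne k_c$. For $\Psi_a=(ae^{i\theta}+c.c.)\sin y$ we have, up to terms $O(\ep)$,
\begin{align}
J\{\Psi_a,\zeta\sin ny\}&=(ikn\,\zeta ae^{i\theta}+c.c.)\sin y\cos ny,\label{J1}\\
\text{zonal part of }J\{\Psi_a,(be^{i\theta}+c.c.)\sin ny\}&=ik(ab^*-a^*b)\,(\sin y\sin ny)_y.\label{J2}
\end{align}
For $n=1$ the Jacobian in Eq.~\eqref{J2} has no second harmonic at this order.

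Now substitute
\begin{equation}
U[a]=\ep\Psi_a+\ep^2Z\sin2y+\ep^3(be^{i\theta}+c.c.)\sin3y
\end{equation}
into Eq.~\eqref{model}. We use $J\{U,\Delta U\}=J\{U,(\Delta+K^2)U\}$ and
\[
(\Delta+K^2)U=\ep^2\big[(2ika_\xi e^{i\theta}+c.c.)\sin y+(k^2-3)Z\sin2y\big]+O(\ep^3).
\]
The orders $\ep$ and $\ep^2$ vanish by the choice of $\omega$ and $c$. At order $\ep^3$ the coefficients are
\begin{align*}
(0,2):\quad&\gamma_2Z_\xi+2k^2(|a|^2)_\xi,\\
(1,3):\quad&-8ikK^{-2}b+ik(k^2-3)Za,\\
(1,1):\quad&-K^2a_\tau-i(2kc+\omega)a_{\xi\xi}-i\omega F_0(\sigma-1)a-ik(k^2-3)Za.
\end{align*}
The first two are cancelled by $Z=-2k^2|a|^2/\gamma_2$ and $b=K^2(k^2-3)Za/8$. With these choices,
\begin{equation}\label{resU}
\cR(U[a])=\ep^3\big(iK^2\cN(a)e^{i\theta}+c.c.\big)\sin y+\sum_{m\ge4}\ep^m\cR_m[a].
\end{equation}
The sum is finite, and each $\cR_m[a]$ is a sum of harmonics whose coefficients are differential polynomials in $a$ and $a^*$. Moreover,
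\begin{equation}
\cN(a)=ia_\tau+\alpha a_{\xi\xi}+\nu|a|^2a+\kappa(\sigma-1)a,
\end{equation}
\begin{equation}\label{coef}
\alpha=\frac{k(3-k^2)}{K^6},\qquad \nu=\frac{2k^3K^2(k^2-3)}{k^4+6k^2-3},\qquad \kappa=\frac{kF_0}{K^4}.
\end{equation}
Thus the pair of envelopes $\bA=(A,B)$ should satisfy $\cN(\bA)=0$. Under the constraint \eqref{AB} this system is the NNLS equation
\begin{equation}\label{nnls}
iA_\tau+\alpha A_{\xi\xi}+\nu|A|^2A+\kappa(B-A)=0,\qquad B(\xi,\tau)=A^*(-\xi,-\tau).
\end{equation}
After the substitution $A\to iA$, it is Eq.~\eqref{liu} with $e_1=\alpha$, $e_4=\nu$, $e_7=-\kappa$ and $e_2=e_3=e_5=e_6=0$.

For Schwartz data the system $\cN(\bA)=0$ has a unique global solution, smooth in $\tau$ with values in the Schwartz space. Indeed, the conserved mass and energy bound the $H^1$ norm, and the higher and weighted norms follow by Gronwall's inequality \cite{caz}. (For $k^2=3$ the system is linear.) The same estimates solve the linearized system with a Schwartz source. By uniqueness, data with $B(\xi,0)=A^*(-\xi,0)$ give a solution of Eq.~\eqref{nnls}, so $A(\cdot,0)$ can be any Schwartz function.

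\medskip
\textbf{Theorem 1} \emph{Let $k>0$, $k\ne k_c$, $F_0\ge0$ and $T>0$. Let $\bA$ be a Schwartz solution of $\cN(\bA)=0$ and put $\Psi=(\bA e^{i\theta}+c.c.)\sin y$. There are constants $\ep_0,C>0$ and, for $0<\ep\le\ep_0$, a function $\psi^a$ with potential vorticity $q^a$ such that the following hold.}

\emph{(i) Every solution of Eq.~\eqref{model} with $q(0)\in H^3$ and $\|q(0)-q^a(0)\|\le\ep^{7/2}$ satisfies, for $|t|\le T/\ep^2$,}
\begin{equation}\label{main}
\|q-q^a\|\le C\ep^3,\qquad \|\psi-\ep\Psi\|_{H^2}\le C\ep^{3/2},\qquad \sup_{x,y}|\psi-\ep\Psi|\le C\ep^2 .
\end{equation}

\emph{(ii) If $\bA=(A,B)$ comes from a solution of the NNLS equation \eqref{nnls}, then the solution with $\psi(0)=\psi^a(0)$ satisfies the AB constraint \eqref{AB} exactly, for all times.}
\medskip

We add four remarks. First, the last two rates in \eqref{main} are optimal for $\bA\ne0$, since the $\sin2y$ component of $\psi$ is $\ep^2Z$ to leading order. Second, the case $F_0=0$ justifies the classical NLS equation for one layer. Third, for $k<k_c$ we have $\alpha,\nu>0$, and the theorem applies to the solitons
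\[
A=\eta\sqrt{2\alpha/\nu}\,{\rm sech}(\eta\xi)e^{i\alpha\eta^2\tau},\qquad
A=i\eta\sqrt{2\alpha/\nu}\,{\rm sech}(\eta\xi)e^{i(\alpha\eta^2-2\kappa)\tau},
\]
for which $B=A$ and $B=-A$, respectively. Fourth, for any integer $M\ge1$ the function $M^{-3}\psi(Mx,My,t/M)$ solves the model with coupling $M^2F$. Hence exact solutions following the rescaled NNLS equation exist for the carriers $e^{iMkx}\sin My$ of every meridional mode.

\section{approximate solutions of the two-layer model}
All constants below may depend on $k$, $F_0$, $T$ and $\bA$, but not on $\ep$ or $t$. Let $\cS$ be the class of functions of $(\xi,\tau)$, possibly depending on $\ep$, whose derivatives of all orders are Schwartz in $\xi$, uniformly in $\ep$ and in $\tau$ on the bounded interval considered. We call a real function $\zeta(\xi,\tau)$ a \emph{shelf} if, for every derivative $\partial$ in $(\xi,\tau)$ of order $\ge0$,
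\begin{equation}\label{shelf}
\sup|\partial\zeta|\le C,\qquad \|\partial\zeta\|_{L^2_\xi}\le C\ep^{-1/2},\qquad \|\partial\zeta_\xi\|_{L^2_\xi}\le C.
\end{equation}
The product of a shelf and a function in $\cS$ lies in $\cS$. Note also that $\|\cdot\|_{L^2_x}=\ep^{-1/2}\|\cdot\|_{L^2_\xi}$.

\medskip
\textbf{Proposition 1} \emph{There is a real finite sum of harmonics $\psi^a$ such that, for $|t|\le T/\ep^2$,}
\begin{equation}\label{app}
\psi^a=\ep\Psi+\ep^2\Psi_2+\ep^3\Psi_3,\qquad q^a=-\ep K^2\Psi+\ep^2Q_2+\ep^3Q_3,\qquad \|\cR(\psi^a)\|\le C\ep^{11/2}.
\end{equation}
\emph{The coefficients of $\Psi_2,Q_2$ lie in $\cS$, and $\Psi_3,Q_3$ are zonal with shelves as coefficients. If $\bA$ comes from Eq.~\eqref{nnls}, then $\Pi\psi^a=\psi^a$.}

\medskip
\textbf{Proof} An expression is said to be of order $m$ if it is a finite sum of harmonics with coefficients in $\ep^m\cS$. A zonal term built from shelves alone is called negligible if its norm is $O(\ep^{11/2})$. At every stage the approximation has the form $U[a]+\phi$, where $a-\bA\in\ep\cS$ and $\phi$ is a sum of terms of order 3 and of zonal shelves multiplied by $\ep^3$.

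We start from $a=\bA$, $\phi=0$, whose residual is of order 4 by Eq.~\eqref{resU}. The only zonal harmonic in $\cR_4[\bA]$ is $(0,2)$. Indeed, the term linear in $Z$ and the products of two harmonics $(\pm1,1)$ are proportional to $\sin2y$. The product of $(\pm1,1)$ and $(\mp1,3)$ vanishes at this order by Eq.~\eqref{J2}, because $b$ is a real multiple of $a$.

Suppose that the residual is of order $m\in\{4,5\}$ up to negligible terms. The following steps raise its order to $m+1$ on $|\tau|\le T+5-m$.

\emph{Step 1: zonal harmonics.} Let $\ep^mf\sin ny$ be a zonal term of the residual, with $f\in\cS$ and $\gamma_n\ne0$. For $m=4$ only $n=2$ has to be treated. Multiply $f$ by an even cutoff in $\tau$, equal to 1 for $|\tau|\le T+5-m$ and supported in $|\tau|<T+6-m$, and keep the name $f$. Put
\begin{equation}\label{zeta}
\zeta=-\frac12\int_{\mathbb R}{\rm sgn}(s)\,f(\xi-\gamma_ns,\tau+\ep n^2s)\,ds,\qquad\text{so that}\qquad \gamma_n\zeta_\xi-\ep n^2\zeta_\tau=-f.
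\end{equation}
Since $\gamma_n\ne0$, every $\partial\zeta$ is bounded. The integration runs over an interval of length $O(1/\ep)$, so $\|\partial\zeta\|_{L^1_\xi}\le C/\ep$. These two bounds give the second inequality in \eqref{shelf}, and the equation for $\zeta$ then gives the third. Thus $\zeta$ is a shelf.

Add $\ep^{m-1}\zeta\sin ny$ to $\phi$. By \eqref{linz} this removes $\ep^mf\sin ny$ and leaves a negligible linear term. The Jacobian of two zonal terms contains an $x$-derivative, so products of shelves carry a factor $\ep^7$ and are negligible. The interaction with $\ep\Psi$ is of order $m$ and has $j=\pm1$. All other new terms are of order $m+1$.

\emph{Step 2: a zonal harmonic with $\gamma_n=0$.} This can occur only for $m=5$ and for one $n\ge3$. Add $\ep^3\zeta\sin ny$ with $\zeta=n^{-2}\int_0^\tau f\,d\tau'\in\cS$. By \eqref{linz} this removes $\ep^5f\sin ny$. By Eq.~\eqref{J1}, the new terms of order 4 are harmonics $(1,n\pm1)$ and their conjugates, with coefficients that are imaginary multiples of $\zeta\bA$. The numbers $\Lambda_{1,n\pm1}$ are imaginary and nonzero. Hence these terms are cancelled by adding $\ep^4(b_\pm e^{i\theta}+c.c.)\sin(n\pm1)y$, where $b_\pm$ are real multiples of $\zeta\bA$. By Eq.~\eqref{J2} the latter produce no zonal term at order 5. So all new terms are of order 5, and the zonal ones are of order 6.

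\emph{Step 3: the carrier.} Let $\ep^mf$ be the coefficient of $(1,1)$ in the present residual. Solve the linearized system $iK^2\cN'(\bA)a_1=-f$ with $a_1=0$ at $\tau=0$, and replace $a$ by $a+\ep^{m-3}a_1$. By Eq.~\eqref{resU}, the change of $\cR(U[a])$ cancels the carrier term, up to terms of order $m+1$. The change of $U[a]$ is of order $m-2$, so its interaction with $\phi$ is also of order $m+1$.

\emph{Step 4: the other harmonics.} A remaining term $\ep^mfe^{ij\theta}\sin ny$ has $\Lambda_{jn}\ne0$. It is cancelled by adding $-\ep^m\Lambda_{jn}^{-1}fe^{ij\theta}\sin ny$, and the new terms are of order $m+1$.

After $m=4$ and $m=5$ the residual is of order 6 up to negligible terms, which proves \eqref{app}.

Finally, $\Pi$ acts on coefficients by $f\mapsto\sigma f^*(-\xi,-\tau)$. If $\bA$ comes from Eq.~\eqref{nnls}, then $U[\bA]$ is $\Pi$-invariant. As long as the approximation is invariant, each coefficient $f$ above changes sign under $\Pi$. Every step turns such an $f$ into an invariant correction. This is because the cutoffs are even, ${\rm sgn}(s)$ is odd, the data in Steps 2 and 3 vanish at $\tau=0$, and $\Lambda_{jn}$ and $iK^2$ are imaginary. $\square$
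\medskip

The shelves have a physical origin. Up to $\xi$-derivatives, the coefficient of $(0,2)$ in $\cR_4[\bA]$ for the first layer is $f=-4Z_\tau+ikF_0(AB^*-A^*B)$. Using $\cN(\bA)=0$ we find
\[
\int f\,d\xi=\frac{K^6(3-k^2)}{k^4+6k^2-3}\,\frac{d}{d\tau}\int|A|^2d\xi .
\]
So for $k^2\ne3$ an exchange of wave activity between the layers drives a long zonal wave of amplitude $\ep^3$ outside the packet.

\section{resonant triads of the carrier wave}
A \emph{mode} is a pair $(p,n)$ with $p\in\mathbb R$ and integer $n\ge1$. We set
\begin{equation}
G(p,n)=\frac1{p^2+n^2},\qquad S(p,n)=\frac1{K^2}-G(p,n),\qquad \omega_n(p)=-pG(p,n).
\end{equation}
The carrier links $(p,n)$ to the modes $(\tilde p,\tilde n)$ with $\tilde p=p-sk$, $s=\pm1$ and $|n-\tilde n|=1$. A tilde on a symbol means evaluation at $(\tilde p,\tilde n)$. The detuning of a link is
\begin{equation}\label{Phi}
\Phi=\omega_n(p)-s\omega-\omega_{\tilde n}(\tilde p)=pS-\tilde p\tilde S .
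\end{equation}
The link is \emph{resonant} if $\Phi=0$. It is a \emph{decay link} if in addition $p\tilde p<0$. For fixed $s,n,\tilde n$, the function $\Phi$ is rational in $p$ and tends to $-s\omega\ne0$ at infinity, so it has finitely many zeros.

Let $\Sigma$ consist of $(0,2)$ and of all modes that belong to a decay link. Let $\Sigma_-$ be the compact set $\{S\le0\}$. Both sets are symmetric under $p\to-p$.

\medskip
\textbf{Lemma 1} \emph{Both modes of a decay link satisfy $\omega_n'(p)<c$. The set $\Sigma$ is finite, and $\omega_n'(p)-c$ is nonzero and of one sign $s_0$ on $\Sigma$.}

\medskip
\textbf{Proof} Let $p_1,p_2>0$ be the absolute values of the two zonal wavenumbers, so that $p_1+p_2=k$. Put $G_i=G(p_i,n_i)$, $\Omega_i=p_iG_i$, $G_0=K^{-2}$ and $\Omega_0=kG_0$. The resonance condition is $\Omega_1+\Omega_2=\Omega_0$, or equivalently
\[
p_1(G_1-G_0)=p_2(G_0-G_2).
\]
Label the modes so that $G_1\ge G_0\ge G_2$. Then $n_1\le K$ and $n_2\le K+1$, which shows that $\Sigma$ is finite.

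The group velocities are $c_i=2\Omega_i^2-G_i$ and $c=2\Omega_0^2-G_0$. Clearly $c_1<c$. For the second mode we use $n_1\ge1$ and $k-p_1=p_2$ to get
\begin{equation}
G_0-G_2=\frac{\Omega_1G_0}{p_2}(K^2-p_1^2-n_1^2)\le\Omega_1G_0(k+p_1)<2\Omega_1\Omega_0<2(\Omega_0^2-\Omega_2^2).
\end{equation}
Hence $c_2<c$.

We have $\omega_2'(0)-c=-\gamma_2/4$. For $k>k_c$ this is negative, and $s_0=-1$. For $k<k_c$ we have $c<-1/4$. Every link contains a mode with $n\ge2$, for which $\omega_n'(p)\ge-1/n^2>c$. So there is no decay link, $\Sigma=\{(0,2)\}$ and $s_0=+1$. $\square$
\medskip

Decay links do exist for every $k>k_c$, in agreement with Ref.~\cite{plumb}. For $s=1$, $n=2$, $\tilde n=1$ we have $\Phi(0)=0$, $\Phi'(0)=-\gamma_2/4<0$ and $\Phi(k)>0$, so $\Phi$ has a zero in $(0,k)$. The next lemma shows that resonances cannot lead out of the set $\Sigma$, with one harmless exception.

\medskip
\textbf{Lemma 2} \emph{Let $(p,n)\in\Sigma\cup\Sigma_-$ be resonantly linked to $(\tilde p,\tilde n)$. Then either $(\tilde p,\tilde n)\in\Sigma$, or $(p,n)=(0,2)$ and $(\tilde p,\tilde n)=(\pm k,1)$. In the second case $\tilde S/\Phi$ is smooth near $p=0$.}

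\medskip
\textbf{Proof} If $p\tilde p<0$, the partner lies in $\Sigma$ by definition. If $\tilde p=0$, then $|p|=k$ and $S=0$ by Eq.~\eqref{Phi}. Hence $n=1$ and the partner is $(0,2)\in\Sigma$. If $p=0$, the same argument gives the second case. There $\tilde S$ vanishes at $p=0$, while $\Phi'(0)=-\gamma_2/4\ne0$.

It remains to exclude $p\tilde p>0$. By symmetry let both be positive. The larger one exceeds $k$, so its value of $S$ is positive. By Eq.~\eqref{Phi} both values are positive, and $(p,n)\notin\Sigma_-$. Therefore $(p,n)$ also belongs to a decay link, which gives $0<p<k$ and $\tilde p=p+k$. Put $\varphi(p)=p/(p^2+1)$, so that $|\omega_n(p)|\le\varphi(p)$ for all $n$ and all $p>0$. The decay link and the present link yield, respectively,
\[
\varphi(k)-\varphi(k-p)\le|\omega_n(p)|,\qquad |\omega_n(p)|\le\varphi(k+p)-\varphi(k).
\]
The second inequality forces $k<1$, because $\varphi$ decreases on $[1,\infty)$. Together they show that
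\[
\varphi(k+p)+\varphi(k-p)-2\varphi(k)=\frac{2p^2k(k^2-3-p^2)}{K^2[(k+p)^2+1][(k-p)^2+1]}
\]
is nonnegative. This is impossible for $k<1$. $\square$
\medskip

We now fix two real cutoffs $\chi,h\in C_c^\infty$, even in $p$ and zero for $n>K+1$. Only finitely many modes with $n\le K+1$ belong to resonant links. We can therefore require the following.
\begin{itemize}
\item $\chi=1$ near $\Sigma$, and every mode in ${\rm supp}\,\chi$ that belongs to a resonant link lies in $\Sigma$. By Lemma 1 we may also assume that $s_0(\omega_n'(p)-c)\ge\delta>0$ near ${\rm supp}\,\chi$.
\item $h=1$ near $\Sigma_-$, and every mode in ${\rm supp}\,h$ that belongs to a resonant link lies in $\Sigma_-$.
\end{itemize}
By Lemma 2, for $g=\chi$ and for $g=h$,
\begin{equation}\label{smooth}
g\,\tilde S\,(1-\tilde\chi)/\Phi\in C_c^\infty\quad\text{for every }s,n,\tilde n.
\end{equation}
Also $S+h^2$ is bounded below by a positive constant, since $S+1\ge K^{-2}$ and $S\to K^{-2}$ at infinity.

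\section{error estimates for the nonlocal nonlinear Schr\"{o}dinger approximation}
A symbol $g(p,n)$ acts on $r=\sum_nr_n(x)\sin ny$ by applying $g(D,n)$ to $r_n$, where $D=-i\partial_x$. We denote the operator by the same letter, so that $G=(-\Delta)^{-1}$. Let
\[
G_F=(-\Delta+F(1-\sigma))^{-1},\qquad L=\partial_xG=-i\omega_n(D),\qquad L_F=\partial_x(G_F-G).
\]
Then $\psi=-G_Fq$ and $\|(G_F-G)r\|_{H^4}\le C\ep^2\|r\|$. The operators $L$ and $L_F$ are skew-adjoint and commute with scalar symbols.

By Eqs.~\eqref{model} and \eqref{app}, the error $r=q-q^a$ satisfies
\begin{equation}\label{err}
r_t=(L+L_F)r-\ep K^2J\{\Psi,Sr\}+\ep^2f_1+f_2,
\end{equation}
where
\begin{align*}
f_1&=J\{G_Fr,Q_2\}-J\{\Psi_2,r\},\\
f_2&=\ep^3\big(J\{G_Fr,Q_3\}-J\{\Psi_3,r\}\big)+\ep K^2J\{\Psi,(G_F-G)r\}+J\{G_Fr,r\}-\cR(\psi^a).
\end{align*}
The identity $\langle\phi,J\{v,r\}\rangle=-\langle r,J\{v,\phi\}\rangle$ and the embedding $H^1\subset L^4$ give
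\begin{equation}\label{Jb}
\langle r,J\{v,r\}\rangle=0,\qquad \|GJ\{v,r\}\|\le C\|r\|\min(\|\nabla v\|_\infty,\|v\|_{H^2}).
\end{equation}
With the abbreviation $Y=\ep^3\|r\|+\|r\|^2+\ep^{11/2}$, it follows that
\begin{equation}\label{fb}
\|Gf_2\|\le CY,\qquad \|G(r_t-Lr)\|\le C(\ep\|r\|+Y).
\end{equation}

\subsection{Arnold's quadratic form}
Take the scalar product of Eq.~\eqref{err} with $Sr=K^{-2}r-Gr$. The linear terms and $J\{\Psi,Sr\}$ contribute zero. The terms of the form $J\{v,r\}$ in $\ep^2f_1+f_2$ are estimated by \eqref{Jb}. The remaining terms have norm at most $C(\ep^2\|r\|+Y)$. Hence
\begin{equation}\label{E1}
\Big|\frac d{dt}\langle r,Sr\rangle\Big|\le C\|r\|(\ep^2\|r\|+Y).
\end{equation}
This estimate loses no derivative, but the form is not positive on $\Sigma_-$. It remains to control a bounded set of modes.

\subsection{Normal form on a bounded set of modes}
Let $\rho=(1+\xi^2)^{-1/2}$. We write $f=O(X)$ if $\|f\|\le CX$, and $f=O_\rho(X)$ if $\|f/\rho\|\le CX$.

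Let $\mu(D)$ be convolution in $x$ with a kernel $\check\mu$ such that $(1+|x|)^N\check\mu\in L^1$ for all $N$. This class contains the symbols in $C_c^\infty$. For fixed $n$ it also contains $G$ and $L$, whose kernels are $e^{-n|x|}/(2n)$ and its derivative. We have $\rho(\xi)/\rho(\xi')\le1+|\xi-\xi'|$ and $|\xi-\xi'|=\ep|x-x'|$. So Taylor's formula and Young's inequality give
\begin{gather}
\|\rho^{\pm1}\mu(D)f\|\le C\|\rho^{\pm1}f\|,\qquad [\mu(D),a]f=O_\rho(\ep\|f\|)\quad(a\in\cS),\label{M1}\\
[\mu(D),w]f=-i\ep w'\mu'(D)f+O(\ep^2\|f\|)=O(\ep\|f\|),\label{M2}
\end{gather}
for any function $w(\xi)$ with bounded first and second derivatives.

Put $\bA^{+1}=\bA$ and $\bA^{-1}=\bA^*$. For a finite family $m$ of symbols in $C_c^\infty$, indexed by $(s,n,\tilde n)$, define
\begin{equation}
\cT[m]f=\sum_{s,n,\tilde n}m_{sn\tilde n}(D)\big(\bA^se^{is\theta}f_{\tilde n}\big)\sin ny .
\end{equation}
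From \eqref{M1} we obtain
\begin{equation}\label{T1}
\cT[m]f=O_\rho(\|\rho f\|),\qquad \cT[m]f=O_\rho(\|Gf\|),\qquad
\cT[m](\mu f)=\cT[m\tilde\mu]f+O_\rho(\ep\|f\|).
\end{equation}
For the second relation, write $f_{\tilde n}=(\tilde n^2-\partial_x^2)(Gf)_{\tilde n}$ and move the derivatives onto $m(D)$ by the Leibniz rule. The third holds for symbols $\mu$ in the class above, and also for $\mu=1$ and $\mu=p$.

The coefficient of $\sin ny$ in $-2J\{\Psi,v\}$ is
\[
\sum_{s,\tilde n}\Big[\bA^se^{is\theta}\partial_xv_{\tilde n}-(n-\tilde n)\tilde n\,\partial_x(\bA^se^{is\theta})\,v_{\tilde n}\Big].
\]
Therefore, for $g\in C_c^\infty$,
\begin{equation}\label{T2}
-K^2gJ\{\Psi,Sr\}=i\cT[g\Gamma\tilde S]r+O_\rho(\ep\|r\|),\qquad \Gamma=\tfrac12K^2\big[\tilde p-sk(n-\tilde n)\tilde n\big].
\end{equation}

\medskip
\textbf{Lemma 3} \emph{For $g\in\{\chi,h\}$ let $m_g=-g\Gamma\tilde S(1-\tilde\chi)/\Phi$ and $v_g=gr+\ep\cT[m_g]r$. Put $z=v_\chi$ and $u=v_h$. Then $v_g=gr+O(\ep\|r\|)$, the spectrum of $v_g$ lies in ${\rm supp}\,g$, and}
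\begin{equation}\label{nf}
\partial_tv_g=(L+L_F)v_g+i\ep\cT[g\Gamma\tilde S]z+O_\rho(\ep^2\|r\|)+O(Y).
\end{equation}

\textbf{Proof} By \eqref{smooth} the symbols $m_g$ lie in $C_c^\infty$, so the first two claims are clear.

Apply $g$ to Eq.~\eqref{err}. We have $gf_2=O(Y)$ by \eqref{fb}. We also have $gf_1=O_\rho(\|r\|)$ by \eqref{M1}, because $|\nabla\Psi_2|+|\nabla Q_2|\le C\rho$ and $J\{\Psi_2,r\}=(\Psi_{2x}r)_y-(\Psi_{2y}r)_x$. Finally $L_Fgr=L_Fv_g+O(\ep^3\|r\|)$. With Eq.~\eqref{T2} this gives
\[
(\partial_t-L)gr=L_Fv_g+i\ep\cT[g\Gamma\tilde S]r+O_\rho(\ep^2\|r\|)+O(Y).
\]
Next, $\partial_t(\bA^se^{is\theta})=(-is\omega\bA^s-\ep c\bA^s_\xi+\ep^2\bA^s_\tau)e^{is\theta}$. Hence, by \eqref{T1} and \eqref{fb},
\begin{align*}
(\partial_t-L)\cT[m_g]r&=i\cT[m_g\Phi]r+\cT[m_g](r_t-Lr)+O_\rho(\ep\|r\|)\\
&=i\cT[m_g\Phi]r+O_\rho(\ep\|r\|+Y).
\end{align*}
Multiply this by $\ep$ and add the two equations. The terms of order $\ep$ sum to $i\ep\cT[g\Gamma\tilde S\tilde\chi]r$. By \eqref{T1} and $\chi r=z+O(\ep\|r\|)$, this equals $i\ep\cT[g\Gamma\tilde S]z+O_\rho(\ep^2\|r\|)$. $\square$
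\medskip

For $g=h$, Eq.~\eqref{nf} and the first relation in \eqref{T1} yield
\begin{equation}\label{E2}
\Big|\frac d{dt}\|u\|^2\Big|\le C\ep\|r\|\,\|\rho z\|+C\|r\|(\ep^2\|r\|+Y).
\end{equation}
The term of order $\ep$ involves only the part of $z$ that lies inside the packet.

\subsection{Escape of the resonant waves}
Let $w=\exp(-s_0\lambda\arctan\xi)$, with $\lambda>0$ to be fixed. This weight is bounded above and below, and $w'=-s_0\lambda\rho^2w$. By Eq.~\eqref{nf} with $g=\chi$ and by \eqref{M2},
\begin{equation}\label{wz}
(\partial_t-L)(wz)=\ep w'\big(\omega_n'(D)-c\big)z+i\ep\cT[\chi\Gamma\tilde S](wz)+O_\rho(\ep^2\|r\|)+O(\ep^2\|z\|+Y).
\end{equation}
Choose a symbol $d\ge\delta$ with $d-\delta\in C_c^\infty$ that equals $s_0(\omega_n'(p)-c)$ on ${\rm supp}\,\chi$. Since the spectrum of $z$ lies in this set, \eqref{M2} gives
\[
{\rm Re}\big\langle wz,w'(\omega_n'(D)-c)z\big\rangle=-\lambda\,{\rm Re}\langle\rho wz,\rho w\,dz\rangle\le-\lambda\delta\|\rho wz\|^2+C\ep\|z\|^2 .
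\]
By \eqref{T1} we also have
\[
\big|\langle wz,\cT[\chi\Gamma\tilde S](wz)\rangle\big|\le C_0\|\rho wz\|^2 .
\]
The constant $C_0$ depends on the size of the envelope, but not on $\lambda$. We fix $\lambda=(C_0+1)/\delta$. The scalar product of Eq.~\eqref{wz} with $wz$ then gives
\begin{equation}\label{E3}
\frac d{dt}\|wz\|^2\le-2\ep\|\rho wz\|^2+C\big(\ep^2\|z\|^2+\ep^2\|\rho z\|\,\|r\|+\|z\|Y\big).
\end{equation}
A single monotone weight suffices because all modes of $\Sigma$ drift to the same side of the packet. For this reason no smallness of $\bA$ is needed.

\subsection{Proof of Theorem 1}
Take $\psi^a$ from Proposition 1 and define
\begin{equation}
E=\langle r,Sr\rangle+\|u\|^2+\ep^{-1}\|wz\|^2 .
\end{equation}
The first two terms equal $\langle r,(S+h^2)r\rangle$ up to an error bounded by $C\ep\|r\|^2$. So for small $\ep$, $E$ is comparable to $\|r\|^2+\ep^{-1}\|z\|^2$. In particular $E(0)\le C\ep^{-1}\|r(0)\|^2\le C\ep^6$.

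Add \eqref{E1}, \eqref{E2} and $\ep^{-1}$ times \eqref{E3}, and use $C\ep\|\rho z\|\,\|r\|\le\|\rho wz\|^2+C'\ep^2\|r\|^2$. We obtain
\[
\frac{dE}{dt}\le C\ep^2E+C\ep^{-1/2}E^{1/2}Y\le C\big(\ep^2E+\ep^{-1/2}E^{3/2}+\ep^5E^{1/2}\big).
\]
As long as $E\le\ep^5$, the right side is at most $C\ep^2(E+\ep^6)$, and Gronwall's inequality gives $E\le Ce^{CT}\ep^6$. For small $\ep$ this is less than $\ep^5$. By continuity the bound holds for all $0\le t\le T/\ep^2$. For negative times, replace $w$ by $1/w$ and estimate $-dE/dt$ in the same way.

Thus $\|q-q^a\|\le C\ep^3$. It follows that $\psi-\psi^a=-G_Fr$ is bounded by $C\ep^3$ in $H^2$, and hence uniformly. By Proposition 1, $\psi^a-\ep\Psi$ is bounded by $C\ep^{3/2}$ in $H^2$ and by $C\ep^2$ uniformly. This proves part (i).

In part (ii) we have $\Pi\psi^a=\psi^a$. So $\psi$ and $\Pi\psi$ solve Eq.~\eqref{model} with the same initial data, and they coincide by uniqueness. $\square$

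\section{Conclusion and discussion}
The NNLS equation \eqref{nnls}, with the explicit coefficients \eqref{coef}, has been shown to govern exact solutions of the two-layer model with the AB constraint over its full natural time scale. In a channel with walls, four of the seven coefficients in Eq.~\eqref{liu} are zero, and the nonlocality enters only through the linear coupling of the layers. The triad instability of uniform wave trains does not invalidate the approximation for localized packets, whatever the size of their envelope. The only excluded wavenumber is $k_c$, where the packet travels with the long zonal wave and the cubic coefficient is infinite.

Several cases are not covered. The proof uses the decay of the envelope, so it does not apply to the periodic and kink solutions of Ref.~\cite{liu}. The initial data must contain the higher-order corrections of Sect.~III, up to an error $\ep^{7/2}$. For higher meridional modes, scaling gives the existence of solutions that follow the NNLS equation, but not their stability under general perturbations. In that case a daughter wave can have a lower meridional number than the carrier, and the proof of Lemma 1 no longer applies.

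\end{document}
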